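\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\top}{\operatorname{top}}
\newcommand{\np}{\mathrm{np}}
\newcommand{\ttilt}{\mbox{\rm $\tau$-tilt}\,}
\newcommand{\psttilt}{\mbox{\rm ps$\tau$-tilt}\,}
\newcommand{\psttiltnp}{\mbox{\rm ps$\tau$-tilt}_{\np}\,}

\begin{document}
\title[Nakayama algebras and cutting ears]{A short proof of the classification of $\tau$-tilting modules over Nakayama algebras}
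\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Adachi's bijections between $\tau$-tilting modules over a Nakayama algebra, proper support $\tau$-tilting modules, triangulations of a punctured polygon, and integer sequences. It rests on one induction: a zero followed by a nonzero entry in the sequence forces an ear in the triangulation, and this ear can be cut off. Neither mutation nor Bongartz completion is used.
\end{abstract}
\maketitle

\section*{Introduction}
Support $\tau$-tilting modules were introduced by Adachi, Iyama and Reiten \cite{AIR}. They parametrize the functorially finite torsion classes and the two-term silting complexes of an algebra, so a list of them carries a good deal of information. For Nakayama algebras, which we always assume to be connected, such a list was found by Adachi. The purpose of this note is to give a simpler proof of his theorem.

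\begin{mainthm}[{\cite[Theorem 1]{Ad}}]\label{main}
Let $\Lambda$ be a Nakayama algebra with $n$ simple modules, all of whose indecomposable projective modules have Loewy length at least $n$. Then the following sets are in bijection:
\begin{itemize}
\item[(1)] $\ttilt\Lambda$, the basic $\tau$-tilting $\Lambda$-modules up to isomorphism;
\item[(2)] $\psttilt\Lambda$, the basic proper support $\tau$-tilting $\Lambda$-modules up to isomorphism;
\item[(3)] $\T(n)$, the triangulations of a once-punctured $n$-gon;
\item[(4)] $\Z(n)=\{(a_1,\ldots,a_n)\in\ZZ_{\ge0}^n\mid a_1+\cdots+a_n=n\}$.
\end{itemize}
\end{mainthm}

We obtain the same bijections as in \cite{Ad}, and also the version given there for arbitrary Loewy lengths (Theorem \ref{general}).

The original proof has a separate argument for each bijection. To compare (1) with (2), it finds a projective summand in each $\tau$-tilting module by means of the theorem that an almost complete support $\tau$-tilting pair has exactly two completions \cite[Theorem 2.18]{AIR}. To compare (1) with (3), it uses Bongartz completion and a count of the arcs in each sector of the polygon. To compare (3) with (4), it proves injectivity by estimates on partial sums, and surjectivity by building a triangulation from a lattice path.

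We replace these arguments by one observation. Let $a_j$ be the number of arcs of a triangulation which end at $j$. \emph{If $a_p=0<a_{p+1}$, then no arc touches $p$, so the triangulation contains the arc from $p-1$ to $p+1$.} Cutting along this arc deletes $a_p$ and lowers $a_{p+1}$ by one. Induction then gives the bijection between (3) and (4), and shows at the same time that a triangulation has $n$ arcs, at least one of which meets the puncture. Once arcs are identified with modules, these two facts give the other two bijections. From representation theory we quote only the description of the indecomposable modules over a Nakayama algebra and of their translates, and the invariance of $\tau$-rigidity under factoring out an idempotent.

The identification of arcs with modules, and the shift of indices relating (1) to (2), are Adachi's; see also the independent work \cite{AZ}. We include their proofs, using coordinates on the universal cover as is customary for tubes \cite{BBM}. Induction by cutting ears is a classical tool for friezes \cite{CC}. Tschabold \cite{T} uses it for punctured discs, where the sequence considered is the quiddity sequence, which counts the triangles at each vertex. Our reduction of sequences is the cancellation of adjacent pairs familiar from the cycle lemma \cite{DZ}. For other approaches to the enumeration of support $\tau$-tilting modules over Nakayama algebras, see \cite{As,GS}. A related bijection between maximal compatible collections and integer flows, for a class of graphs with cycles, is given in \cite{ABD}. The results of \cite{Ad} on Drozd--Kirichenko rejection are independent of Theorem \ref{main} and are not discussed here.

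\subsection*{Notation}
Algebras are basic and finite dimensional over an algebraically closed field, and modules are finite dimensional right modules. We write $\tau$ for the Auslander--Reiten translation, and $|M|$ for the number of isomorphism classes of indecomposable summands of $M$. For an algebra $\Lambda$ with $|\Lambda|=n$, we fix a decomposition $1=e_1+\cdots+e_n$ into primitive orthogonal idempotents. The module $P_j=e_j\Lambda$ has top $S_j$ and Loewy length $\ell_j$. The subscripts of $e_j$, $P_j$, $S_j$, $\ell_j$ and $a_j$ are read modulo $n$. For $J\subseteq\ZZ/n\ZZ$ we put $e_J=\sum_{j\in J}e_j$ and $P_J=e_J\Lambda$.

\section{Preliminaries}
This section contains the definitions and the two results that we quote.

\begin{definition}[\cite{AIR,Ad}]
A $\Lambda$-module $M$ is \emph{$\tau$-rigid} if $\Hom_\Lambda(M,\tau M)=0$, and \emph{$\tau$-tilting} if in addition $|M|=|\Lambda|$. A $\tau$-tilting module over some $\Lambda/\langle e_J\rangle$ is a \emph{support $\tau$-tilting} $\Lambda$-module, which is \emph{proper} if $J\ne\emptyset$.
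\end{definition}

\begin{lemma}[{\cite[Lemma 2.1]{AIR}}]\label{idem}
Let $e\in\Lambda$ be an idempotent and $N$ a $\Lambda$-module with $Ne=0$. Then $N$ is $\tau$-rigid over $\Lambda$ if and only if it is $\tau$-rigid over $\Lambda/\langle e\rangle$.
\end{lemma}

A \emph{Nakayama algebra} is a connected algebra whose indecomposable projective and indecomposable injective modules are all uniserial. We number its simple modules as follows.

\begin{proposition}[{\cite[V.3.2, V.3.5, V.4.1]{ASS}}]\label{nak}
Let $\Lambda$ be a Nakayama algebra. For a suitable numbering, the composition factors of each $P_j$, read from the top, are $S_j,S_{j-1},\ldots,S_{j-\ell_j+1}$. The indecomposable modules are the $P_j/\rad^tP_j$ with $1\le t\le\ell_j$, and
\[
\tau(P_j/\rad^tP_j)\simeq\rad P_j/\rad^{t+1}P_j\qquad(1\le t<\ell_j).
\]
\end{proposition}

Let $\G_n$ be a once-punctured $n$-gon, with vertices labelled counterclockwise by $\ZZ/n\ZZ$. Its universal cover is the closed upper half-plane, with the vertices lifted to $\ZZ$. An arc between vertices lifts to a family of semicircles, and an arc from the puncture lifts to a family of vertical half-lines. Two arcs are forced to intersect exactly when the endpoints of some of their lifts interleave. In these coordinates the definitions of \cite{Ad} read as follows.

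\begin{definition}
\begin{itemize}
\item[(1)] An \emph{arc} $\langle i,j\rangle$ of $\G_n$ is a pair $(i,j)$, taken up to the translation $(i,j)\mapsto(i+n,j+n)$, where $j\in\ZZ$ and either $i\in\ZZ$ with $2\le j-i\le n$, or $i=-\infty$. It is \emph{inner} in the first case and \emph{projective} in the second. It \emph{ends} at the vertex $j$ and, if it is inner, \emph{starts} at the vertex $i$.
\item[(2)] Two arcs \emph{cross} if, in some order, they have representatives $(i,j)$ and $(k,l)$ with
\begin{equation}\label{cross}
i<k<j<l.
\end{equation}
A \emph{triangulation} is a maximal set of pairwise noncrossing arcs, and $\T(n)$ is the set of triangulations of $\G_n$.
\end{itemize}
\end{definition}

\section{Proof of the classification}
We treat the combinatorial bijection first and deduce the other two from it. From now on, $\Lambda$ is a Nakayama algebra with $n$ simple modules and arbitrary Loewy lengths $\ell=(\ell_1,\ldots,\ell_n)$.

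\subsection{Triangulations and sequences}
For $X\in\T(n)$, let $\top X=(a_1,\ldots,a_n)$, where $a_j$ counts the arcs of $X$ ending at $j$. This subsection is devoted to the following result.

\begin{theorem}\label{seq}
Every triangulation of $\G_n$ has exactly $n$ arcs, at least one of which is projective, and $\top\colon\T(n)\to\Z(n)$ is a bijection.
\end{theorem}

For $n\ge2$, the \emph{ear} at a vertex $p$ is the arc $\varepsilon_p=\langle p-1,p+1\rangle$.

\begin{lemma}\label{ear}
Let $p$ be a vertex of $\G_n$, and assume $n\ge2$ in {\rm(2)} and {\rm(3)}.
\begin{itemize}
\item[(1)] Every arc starting at $p$ crosses every arc ending at $p+1$.
\item[(2)] An arc crosses $\varepsilon_p$ if and only if it starts or ends at $p$.
\item[(3)] Deleting the arc $\varepsilon_p$ and the vertex $p$ gives a bijection
\[
\{X\in\T(n)\mid\varepsilon_p\in X\}\longrightarrow\T(n-1).
\]
\end{itemize}
\end{lemma}
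\begin{proof}
(1) Arcs $\langle i,p+1\rangle$ and $\langle p,l\rangle$ satisfy $i<p<p+1<l$.

(2) This follows from \eqref{cross}, since $p$ is the only integer strictly between $p-1$ and $p+1$.

(3) Cutting along $\varepsilon_p$ leaves a punctured $(n-1)$-gon with $\varepsilon_p$ as a side. In coordinates, renumber $\ZZ\setminus(p+n\ZZ)$ by $\ZZ$ in increasing order. Translation by $n$ becomes translation by $n-1$, and the only pairs which newly become consecutive are the representatives of $\varepsilon_p$. By (2), the arcs other than $\varepsilon_p$ which do not cross $\varepsilon_p$ are thus identified with the arcs of $\G_{n-1}$. Condition \eqref{cross} is unaffected, as it involves only the order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seq}]
For any $a\in\ZZ_{\ge0}^n$, put $\T_a=\{X\in\T(n)\mid\top X=a\}$. We prove the following by induction on $n$: \emph{if $a\in\Z(n)$, then $\T_a$ consists of one triangulation, and it contains a projective arc; otherwise $\T_a$ is empty.} Triangulations are nonempty, so we may assume $a\neq0$.

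Suppose that no entry of $a$ is zero; this covers the case $n=1$. By Lemma \ref{ear}(1), a member of $\T_a$ has no inner arc, so it can only be the set of all $n$ projective arcs. This set is a triangulation, again by Lemma \ref{ear}(1). Its top is $(1,\ldots,1)$, which is the only element of $\Z(n)$ without a zero entry. Hence the claim holds for $a$.

Otherwise, going around the polygon, we find a vertex $p$ with $a_p=0<a_{p+1}$. Let $X\in\T_a$. No arc of $X$ ends at $p$, and by Lemma \ref{ear}(1) none starts at $p$. So $\varepsilon_p\in X$ by Lemma \ref{ear}(2) and maximality. Therefore Lemma \ref{ear}(3) restricts to a bijection
\[
\T_a\longrightarrow\T_b,\qquad b=(\ldots,a_{p-1},\,a_{p+1}-1,\,a_{p+2},\ldots)\in\ZZ_{\ge0}^{n-1},
\]
where $b$ is obtained from $a$ by deleting $a_p$ and lowering $a_{p+1}$ by one. This bijection keeps the projective arcs, and $a\in\Z(n)$ if and only if $b\in\Z(n-1)$. The claim for $a$ follows from the claim for $b$.
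\end{proof}

\subsection{Triangulations and $\tau$-tilting modules}
We now pass from arcs to modules. For integers $i,j$ with $2\le j-i\le\ell_j$, put
\[
M_{i,j}=P_j/\rad^{j-i-1}P_j,
\]
and put $M_{-\infty,j}=P_j$ for all $j$. By Proposition \ref{nak}, this lists each indecomposable module exactly once, up to translation of $(i,j)$ by multiples of $n$. For $i\ne-\infty$ the module $M_{i,j}$ is not projective, and the composition factors, read from the top, are
\begin{equation}\label{factors}
M_{i,j}\colon\ S_j,\ldots,S_{i+2},\qquad\qquad \tau M_{i,j}\colon\ S_{j-1},\ldots,S_{i+1}.
\end{equation}
Let $\T(n;\ell)$ be the set of triangulations all of whose inner arcs $\langle i,j\rangle$ satisfy $j-i\le\ell_j$.

\begin{theorem}\label{tri}
There is a bijection
\[
\T(n;\ell)\longrightarrow\ttilt\Lambda,\qquad X\longmapsto\bigoplus_{\langle i,j\rangle\in X}M_{i,j}.
\]
Moreover, every $\tau$-rigid module $M$ satisfies $|M|\le n$, and every $\tau$-tilting module has a nonzero projective summand.
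\end{theorem}

The proof needs one computation.

\begin{lemma}\label{hom}
We have $\Hom_\Lambda(M_{i,j},\tau M_{k,l})\ne0$ if and only if $i<k<j<l$ holds after translating $(i,j)$ by some multiple of $n$.
\end{lemma}
\begin{proof}
If $k=-\infty$, both conditions fail. Otherwise, by \eqref{factors}, the nonzero submodules of $\tau M_{k,l}$ are indexed by the integers $m$ with $k<m<l$, the $m$-th having top $S_m$ and length $m-k$. A nonzero map exists if and only if one of them is a factor module of $M_{i,j}$. This means that $m\equiv j\pmod n$ and $m-k<j-i$, the inequality being automatic when $i=-\infty$. After translating $(i,j)$ so that $j=m$, these conditions read $i<k<j<l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
By Lemma \ref{hom}, $M_{i,j}$ is $\tau$-rigid if and only if $i=-\infty$ or $j-i\le n$, that is, $\langle i,j\rangle$ is an arc. The same lemma then identifies the basic $\tau$-rigid modules with the sets of pairwise noncrossing arcs whose inner arcs satisfy $j-i\le\ell_j$. Such a set lies in a triangulation of $\G_n$. By Theorem \ref{seq} it has at most $n$ elements, with equality exactly when it is a triangulation, and in that case it contains a projective arc.
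\end{proof}

\subsection{Proper support $\tau$-tilting modules}
The last bijection removes projective summands. For a module $M$, let $M_{\np}$ be the direct sum of its nonprojective indecomposable summands. Put
\[
\psttiltnp\Lambda=\{N\in\psttilt\Lambda\mid N=N_{\np}\},\qquad J(N)=\{j\in\ZZ/n\ZZ\mid Ne_{j+1}=0\}.
\]

\begin{theorem}\label{supp}
The maps $M\mapsto M_{\np}$ and $N\mapsto N\oplus P_{J(N)}$ are mutually inverse bijections between $\ttilt\Lambda$ and $\psttiltnp\Lambda$.
\end{theorem}
\begin{proof}
Let $N=N_{\np}$ be a basic module. By \eqref{factors}, $S_j$ occurs in $\tau N$ if and only if $S_{j+1}$ occurs in $N$. Thus $\Hom_\Lambda(P_j,\tau N)=0$ if and only if $j\in J(N)$. Together with Lemma \ref{idem}, this shows that the following are equivalent for $J\subseteq\ZZ/n\ZZ$:
\begin{itemize}
\item[(a)] $N\oplus P_J$ is $\tau$-tilting over $\Lambda$;
\item[(b)] $N$ is $\tau$-rigid over $\Lambda$, $J\subseteq J(N)$ and $|N|+|J|=n$;
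\item[(c)] $N$ is a $\tau$-tilting module over $\Lambda/\langle e_{J+1}\rangle$, where $J+1=\{j+1\mid j\in J\}$.
\end{itemize}
When they hold, Theorem \ref{tri} gives $J\ne\emptyset$. It also gives $J=J(N)$, because the $\tau$-rigid module $N\oplus P_{J(N)}$ has at most $n$ indecomposable summands. The equivalence of (a) and (c) is now the assertion.
\end{proof}

\subsection{Summary and the general case}
Combining the three bijections proves the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\ell_j\ge n$ for all $j$, we have $\T(n;\ell)=\T(n)$. Also, every simple module occurs in every $P_j$, so no $P_j$ is a summand of a proper support $\tau$-tilting module. Hence $\psttiltnp\Lambda=\psttilt\Lambda$. Now apply Theorems \ref{seq}, \ref{tri} and \ref{supp}.
\end{proof}

As $M_{i,j}$ has top $S_j$, the bijection $\ttilt\Lambda\to\Z(n)$ records the multiplicities of the simple modules in the top of a module. Each of the four sets in Theorem \ref{main} has $\binom{2n-1}{n}$ elements, so such an algebra has $\binom{2n}{n}$ basic support $\tau$-tilting modules. The induction also computes the inverse map.

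\begin{example}
Let $n=5$, let $\ell_j\ge5$ for all $j$, and let $a=(0,2,0,0,3)$. We keep the original labels of the vertices and mark the deleted ones by dots. Cutting three ears gives
\[
(0,2,0,0,3)\xrightarrow{\langle3,5\rangle}(0,2,0,\cdot,2)\xrightarrow{\langle2,5\rangle}(0,2,\cdot,\cdot,1)\xrightarrow{\langle0,2\rangle}(\cdot,1,\cdot,\cdot,1).
\]
The triangulation consists of these three arcs and the projective arcs ending at $2$ and $5$. The proper support $\tau$-tilting module is $N=S_5\oplus(P_5/\rad^2P_5)\oplus S_2$, and the $\tau$-tilting module is $N\oplus P_2\oplus P_5$.
\end{example}

For arbitrary $\ell$, it remains to say which sequences come from $\T(n;\ell)$. The same induction yields a description of the arcs by partial sums, as in \cite[Section 2.3]{Ad}. For $a\in\Z(n)$, let $h\colon\ZZ\to\ZZ$ satisfy $h(m)-h(m-1)=a_m-1$ for all $m$. This function is $n$-periodic and unique up to an additive constant.

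\begin{proposition}\label{inverse}
Let $X\in\T(n)$ and $a=\top X$. A projective arc $\langle-\infty,j\rangle$ lies in $X$ if and only if $h(j)=\max h$. An inner arc $\langle i,j\rangle$ lies in $X$ if and only if
\begin{equation}\label{height}
h(m)<h(i)\le h(j)+1\qquad\text{for all $m$ with $i<m<j$.}
\end{equation}
\end{proposition}
\begin{proof}
We follow the proof of Theorem \ref{seq}. If $a=(1,\ldots,1)$, then $h$ is constant, and the conditions select exactly the projective arcs, as required. Otherwise take $p$ with $a_p=0<a_{p+1}$, so that $\varepsilon_p\in X$ and
\[
h(p-1)-1=h(p)\le h(p+1).
\]
Then $\varepsilon_p$ satisfies \eqref{height}. An inner arc starting or ending at $p$ violates it, with $m=p+1$ or $m=p-1$ respectively, and $h(p)\ne\max h$. So the assertion holds for $\varepsilon_p$ and for the arcs which cross it.

For the other arcs, the conditions do not change when $h$ is restricted to $\ZZ\setminus(p+n\ZZ)$, because $h(p)<h(p-1)$. This restriction is the function attached to the shorter sequence $b$, since $h(p+1)-h(p-1)=(a_{p+1}-1)-1$. We conclude by induction.
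\end{proof}

Let $\Z(n;\ell)$ be the set of $a\in\Z(n)$ such that every inner arc $\langle i,j\rangle$ satisfying \eqref{height} has $j-i\le\ell_j$. This is the set used in \cite{Ad}. Indeed, $h$ drops by at most one at each step, so \eqref{height} says that $i$ is the largest integer below $j-1$ with $h(i)=h(j-1)+s$, for some $1\le s\le a_j$, and this is how the inner arcs ending at $j$ are specified there.

\begin{theorem}[{\cite[Section 2.4]{Ad}}]\label{general}
For every Nakayama algebra $\Lambda$ with $n$ simple modules, the sets $\ttilt\Lambda$, $\psttiltnp\Lambda$, $\T(n;\ell)$ and $\Z(n;\ell)$ are in bijection.
\end{theorem}
\begin{proof}
By Proposition \ref{inverse}, the bijection of Theorem \ref{seq} maps $\T(n;\ell)$ onto $\Z(n;\ell)$. Theorems \ref{tri} and \ref{supp} give the rest.
\end{proof}

\end{document}
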